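# Unconditional advantage of noisy planar quantum circuits over biased threshold circuits with modular gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Noisy constant-depth qudit circuits are known to outperform biased threshold circuits. In odd prime dimension, that result needs encoded magic states as advice and all-to-all connectivity. We remove both requirements and enlarge the classical class. For every prime $p$ and every $\delta\in(0,1)$, we give a search problem on $N$ bits that a noisy constant-depth circuit on a square grid solves with probability $1-\exp(-\Omega(N^{1-\delta}))$ on every input. The circuit starts in the all-zero state and may use qubits or $p$-dimensional qudits. Classical constant-depth circuits with polynomially biased threshold gates and $\mathsf{MOD}_p$ gates, of size up to $\exp(N^{\Omega(1)})$, succeed with probability $\exp(-\Omega(N^{1-\delta}))$. This remains true if they also have a small constant times $N^{1-\delta}$ arbitrary gates, which is optimal for the problem up to that constant. The previous noise-tolerant separation from modular circuits covered only $p=2$, with a constant gap. Our main tool is a Bell inequality for low-degree polynomials that is multiplicative under repetition.

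## 1. Introduction

Shallow circuits are one of the few settings in which quantum advantage can be proved without assumptions. Bravyi, Gosset and König separated $\mathsf{QNC}^0$ from $\mathsf{NC}^0$ on a search problem [2], and Bene Watts et al. extended the separation to $\mathsf{AC}^0$ [3]. These advantages survive local stochastic noise in three dimensions [4, 5] and in two [6, 7], but not in one [8].

Two stronger classical models have since been studied. The first adds the biased threshold gates of Kumar [9]. Separations from this model were proved by de Oliveira, Subramanian, Mendes and Hsieh [1] and by Grewal and Kumar [10]. Ref. [1] treats every prime qudit dimension and tolerates noise. Its noisy circuits are not geometrically local, and for odd $p$ they must be handed error-corrected magic states.

The second model, $\mathsf{AC}^0[p]$, adds $\mathsf{MOD}_p$ gates. De Oliveira and Hsieh [11] and Caha and Coiteux-Roy [12] recently separated noiseless $\mathsf{QNC}^0$ from it for every prime $p$. Ref. [12] also gives a noisy planar separation for $p=2$, with success probabilities $99/100$ against $9/10$.

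For odd $p$ there is an obstacle to tolerating noise. The constant-depth fault-tolerance schemes of [4, 6] protect Clifford circuits, and Clifford circuits in odd dimension have a local hidden-variable model [13].

We avoid this obstacle by leaving the non-Clifford part unprotected. Our problem consists of many CHSH games [14]. Each game uses one entangled state of constant size, and a constant error rate in that state does not destroy the Bell violation. Everything else is Clifford and can be protected. The questions of each game are majorities of long input strings. We prove that this hides each question from the other player's answer, even though a classical circuit sees the whole input. The result is a noisy, planar, advice-free separation for every prime, against circuits that combine both kinds of gate.

## 2. Results

### 2.1 Background

A *bias-$k$ gate* has unbounded fan-in, is arbitrary on inputs of Hamming weight at most $k$, and is constant on all other inputs. We allow free negations, so these gates include $\mathsf{AND}$, $\mathsf{OR}$ and both gate types of the class $\mathsf{bPTC}^0(k)$ in [1]. A *$(k,p)$-circuit* consists of bias-$k$ gates and $\mathsf{MOD}_p$ gates. It may be non-uniform and randomized, and its size is its number of gates. Logarithms are in base two.

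A *planar quantum circuit* starts in $|0\cdots0\rangle$ on a square grid, applies nearest-neighbour gates, and ends with computational-basis measurements. Each gate is classically controlled by at most one input bit, and no gate depends on a measurement result. As in [1], a *qupit* is a $p$-dimensional qudit. We write
$$\mathsf X|j\rangle=|j+1\rangle,\qquad \mathsf Z|j\rangle=\omega^j|j\rangle,\qquad \mathsf{SUM}|i,j\rangle=|i,i+j\rangle,\qquad \omega=e^{2\pi \mathrm i/p}.$$
The Fourier gate is $\mathsf F$, and $|+\rangle=\mathsf F|0\rangle$. The $\mathsf X$ basis is $\{\mathsf Z^j|+\rangle\}_j$.

Under *local stochastic noise of rate $\varepsilon$*, a random set of locations (preparations, gates, idle steps and readouts) is faulty. Any given $j$ locations are all faulty with probability at most $\varepsilon^j$. Each faulty location is replaced by an arbitrary channel on the same qudits, and these channels may be drawn jointly with the fault set. In constant depth, the Pauli noise of [1, 4] is a special case after a change of the constant rate.

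### 2.2 A Bell inequality for polynomials

Let $n$ be odd. An input $x=(u_1,v_1,\dots,u_m,v_m)$ consists of $2m$ strings of $n$ bits, so its length is $N=2nm$. The questions of game $i$ are
$$\alpha_i=\mathrm{MAJ}(u_i),\qquad \beta_i=\mathrm{MAJ}(v_i).$$
Answers $a_i,b_i$ *win* game $i$ if both lie in $\{0,1\}$ and $a_i\oplus b_i=\alpha_i\beta_i$.

**Theorem 1.** Let $\mathbb F$ be any field, let $D\ge0$ be an integer, and let $a_i,b_i:\{0,1\}^N\to\mathbb F$ for $i\in[m]$. Suppose that, for each fixed $u_i$, the function $a_i$ has degree at most $D$ in the remaining variables. Suppose the same of $b_i$ for each fixed $v_i$. Then for every $I\subseteq[m]$ and uniform $x$,
$$\Pr[\text{all games in } I \text{ are won}]\le\Big(\frac34+\frac{2D}{\sqrt n}\Big)^{|I|}.$$

Constant answers achieve $(3/4)^{|I|}$, so the leading constant is exact. Each answer may depend arbitrarily on its own player's string. We use this freedom to absorb all teleportation corrections.

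Using computational hardness in place of spatial separation is analogous to the cryptographic compilation of nonlocal games [15]. The proof is a dimension argument in the style of Razborov and Smolensky [16]. Its closest precedent is [11], which also uses a count of leading terms that factors over repeated instances. That argument relies on a character expansion of a particular predicate, whereas Theorem 1 assumes only the degree bounds above.

### 2.3 Noise-robustness

**Theorem 2.** For every prime $p$ there are constants $\varepsilon_p>0$ and $c_p$ with the following property. For all odd $n\ge3$ and all $m\ge1$, there is a relation $\mathcal H_{p,n,m}$ with $N=2nm$ input bits and $O(N\log^{c_p}n)$ output bits, checkable in polynomial time, such that the following hold.

**(a)** A planar quantum circuit of depth $O_p(1)$ on $O(N\log^{c_p}n)$ sites solves $\mathcal H_{p,n,m}$ on every input with probability at least $1-2e^{-m/5000}$, under any local stochastic noise of rate at most $\varepsilon_p$. The sites may be qubits, with a finite gate set depending only on $p$. They may also be qupits, with any finite universal gate set containing $\mathsf F$ and $\mathsf{SUM}$.

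**(b)** Consider a $(k,p)$-circuit of depth $d\ge1$ and size $s$, with $t$ additional gates that compute arbitrary Boolean functions. If
$$\big(c_p(k+\log 2s)\big)^d\,\log^{c_p}n\le\sqrt n,\tag{1}$$
then it solves $\mathcal H_{p,n,m}$ on a uniform input with probability at most $2^{t+1}e^{-m/5000}$.

**(c)** A depth-two circuit with $2m$ majority gates and $m$ $\mathsf{AND}$ gates solves $\mathcal H_{p,n,m}$ on every input.

Taking $n=\Theta(N^\delta)$ gives the following.

**Corollary 3.** Fix $\delta\in(0,1)$, $0<\gamma<\delta/2$ and $d$. Every depth-$d$ $(k,p)$-circuit with $k,\log s\le N^{\gamma/d}$ and at most $m/10^4=\Theta(N^{1-\delta})$ arbitrary gates succeeds with probability $\exp(-\Omega(N^{1-\delta}))$. The noisy quantum circuit fails with probability $\exp(-\Omega(N^{1-\delta}))$.

The arbitrary gates may in particular be unbiased threshold gates with unrestricted weights. By parts (b) and (c), circuits in this regime need $\Theta(m)$ such gates, and that many suffice.

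### 2.4 Resource estimates

The table compares the stated bounds of earlier work with Theorem 2. The last two rows use $n\approx N^{2/5}2^{\sqrt{\log N}}$ and $n\approx N^{1/2}2^{\sqrt{\log N}}$.

| Work | Quantum circuit | Noise | Classical circuit | Classical bound |
|---|---|---|---|---|
| [1] | all-to-all, advice for odd $p$ | yes | bias $N^{1/(5d)}$ | correlation $e^{-N^{3/5-o(1)}}$ |
| [6] | planar | yes | $\mathsf{AC}^0$ | constant success |
| [11] | exact, linear size | no | $\mathsf{AC}^0[p]$, $\log s=\Theta(N^{1/(4d)})$ | success $e^{-\Omega(N^{1/(4d)})}$ |
| [12] | not geometrically local | no | $\mathsf{AC}^0[p]$ | success $2/3$ |
| [12] | planar | yes | $\mathsf{AC}^0[2]$ | success $9/10$ |
| Here | planar | yes | $\mathsf{MOD}_p$ and $k,\log s\le N^{1/(5d)}$ | success $e^{-N^{3/5-o(1)}}$ |
| Here | planar | yes | $\mathsf{MOD}_p$ and $k,\log s\le N^{1/(4d)}$ | success $e^{-N^{1/2-o(1)}}$ |

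Each input bit controls $\mathrm{polylog}(n)$ quantum gates. As in [6], one can avoid this classical fan-out by including the copies in the instance. Doing so multiplies the input length by $\mathrm{polylog}(n)$ and does not help a classical circuit, whose fan-out is already unbounded.

## 3. Discussion

An advantage over biased threshold circuits needs neither encoded magic states nor long-range gates, and it persists when $\mathsf{MOD}_p$ gates are added. Two spatial dimensions are the fewest possible, by [8].

The result has limits. The relation and the quantum depth depend on $p$, so we do not obtain one noise-tolerant problem that is hard for all primes at once. The quantum solver has exponentially small error, whereas the noiseless solver of [11] is exact. Our threshold $\varepsilon_p$ is positive but far too small for experiments, because the gadgets were chosen for ease of proof. Finally, part (c) shows that the problem lies in $\mathsf{TC}^0$, so a separation from general threshold circuits would need a different problem.

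## 4. Methods

### 4.1 Proof of Theorem 1: the Bell inequality

We identify functions on the Boolean cube with multilinear polynomials. For $c\in\{0,1\}$, let $H_c=\mathrm{MAJ}^{-1}(c)\subseteq\{0,1\}^n$. We need a standard fact.

**Lemma 1.** A polynomial in $n$ variables of degree less than $n/2$ that vanishes on $H_0$, or on $H_1$, is zero.

*Proof.* A nonzero polynomial is nonzero at the indicator vector of any of its inclusion-minimal monomials. That vector lies in $H_0$. For $H_1$, complement all variables. ∎

After fixing the variables of the games outside $I$, we may assume $I=[m]$. We may also assume $2D/\sqrt n<1/4$. Let $S$ be the set of inputs on which all games are won, and put
$$\lambda=\Pr[\mathrm{Bin}(n,\tfrac12)<n/2-2D].$$
Each binomial probability is at most $1/\sqrt n$. Hence $\lambda\ge\frac12-2D/\sqrt n$ and $1-\lambda^2\le\frac34+2D/\sqrt n$. Suppose for a contradiction that $|S|>(1-\lambda^2)^m2^N$.

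**Step 1: a polynomial supported on $S$.** Define the *height* of the monomial $\prod_i u_i^{A_i}v_i^{B_i}$ to be
$$h=\sum_i\max(|A_i|,|B_i|).$$
Order the monomials by height, breaking ties in any fixed way. The functions that vanish outside $S$ form a space of dimension $|S|$, so they have $|S|$ distinct leading monomials. Exactly $(1-\lambda^2)^m2^N$ monomials satisfy $\max(|A_i|,|B_i|)>n/2-2D$ for every $i$. So there are a nonzero $Q$ vanishing outside $S$ and an index $i$ such that the leading monomial of $Q$ has
$$\tau:=\max(|A_i|,|B_i|)<n/2-2D.$$

We now drop the index $i$ and write $x=(u,v,z)$, where $z$ contains the variables of the other games. Let $z^{U_0}$ be the $z$-part of the leading monomial, and let $e=h(U_0)$. Every monomial $u^Av^Bz^U$ of $Q$ satisfies
$$\max(|A|,|B|)+h(U)\le\tau+e.\tag{2}$$

**Step 2: truncation.** Let $\pi$ be the linear map that deletes all monomials with $h(U)<e-D$. It commutes with substituting values for $u$ and $v$. Put
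$$f=\pi(Qa),\qquad g=\pi(Qb).$$
We claim that
$$\deg_v f\le\tau+2D,\qquad\deg_u g\le\tau+2D.\tag{3}$$

Every monomial $u^{A'}v^{B'}z^{U'}$ of $a$ has $|B'|+|U'|\le D$. Suppose its product with a monomial $u^Av^Bz^U$ of $Q$ survives $\pi$. Then
$$e-D\le h(U\cup U')\le h(U)+|U'|.$$
By (2), $|B|\le\tau+D+|U'|$, and so $|B\cup B'|\le\tau+2D$. The bound for $g$ is symmetric.

**Step 3: $f=g$.** Suppose $u\in H_0$ or $v\in H_0$. Winning then means $a=b$, and $Q$ vanishes outside $S$. Thus $Qa=Qb$ for every $z$, and $f=g$ at such $(u,v)$.

Take $|B|>\tau+2D$ and any $U$. The coefficient of $v^Bz^U$ in $g$ is a polynomial in $u$ of degree less than $n/2$. On $H_0$ it equals the corresponding coefficient of $f$, which is zero by (3). By Lemma 1 it vanishes identically. Hence $\deg_v g\le\tau+2D$ as well.

For each fixed $(u,z)$, the polynomial $f-g$ therefore has degree less than $n/2$ in $v$ and vanishes on $H_0$. Lemma 1 gives $f=g$ everywhere.

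**Step 4: the fourth pair of questions.** Fix $(u,v)\in H_1\times H_1$. Winning now means $a=1-b$, so
$$\pi\big(Q(1-2b)\big)=f-g=0.$$
As a polynomial in $z$, the product $Q(1-2b)$ thus contains only monomials of height less than $e-D$.

Since $b\in\{0,1\}$ on $S$, we have $Q=Q(1-2b)^2$ in every characteristic. Multiplication by $1-2b$ raises heights by at most $D$. So $Q(u,v,\cdot)$ contains only monomials of height less than $e$.

The coefficient of $z^{U_0}$ in $Q$ therefore vanishes on $H_1\times H_1$. By (2), it has degree at most $\tau$ in each of $u$ and $v$. Applying Lemma 1 in $v$ and then in $u$ shows that it is zero. But it contains the $(u,v)$-part of the leading monomial of $Q$, a contradiction. ∎

### 4.2 The noiseless circuit for one game

The players measure only in the $\mathsf Z$ and $\mathsf X$ bases. For a result $j\in\{0,\dots,p-1\}$, define
$$\phi_0(j)=\mathbf 1[j\ge p/2],\qquad \phi_1(j)=\mathbf 1[j\ne0].$$
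The next lemma is an explicit case of the fact that noncommuting two-outcome measurements can violate the CHSH inequality [17].

**Lemma 2.** Suppose each player measures a qupit in the $\mathsf Z$ basis on question $0$ and in the $\mathsf X$ basis on question $1$, and applies $\phi_0$ or $\phi_1$ accordingly. There is a two-qupit state on which they win with probability at least $(1+1/\sqrt3)/2>0.788$ for each of the four pairs of questions.

*Proof.* The two observables are
$$A_0=\sum_j(-1)^{\phi_0(j)}|j\rangle\langle j|,\qquad A_1=2|+\rangle\langle+|-I.$$
The number $c=\langle+|A_0|+\rangle$ is $0$ for $p=2$ and $1/p$ for odd $p$. Both observables act as reflections on the real plane spanned by $|+\rangle$ and $A_0|+\rangle$. On that plane, $\frac12\mathrm{tr}(A_0A_1)=c$.

Put $\theta=\arccos c$ and $\varphi=(3\theta-\pi)/2\in[0,\pi/4]$. Write $A(\xi)=\cos\xi\,\sigma_z+\sin\xi\,\sigma_x$. Choose an orthonormal basis of the plane in which $(A_0,A_1)=(A(0),A(\theta))$ for Alice. Choose one in which $(A_0,A_1)=(A(\varphi),A(\varphi-\theta))$ for Bob.

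In these bases, the state $(|00\rangle+|11\rangle)/\sqrt2$ has $\langle A(\xi)\otimes A(\xi')\rangle=\cos(\xi-\xi')$. The correlations for questions $00,01,10,11$ are therefore
$$\cos\varphi,\qquad\sin\tfrac\theta2,\qquad\sin\tfrac\theta2,\qquad-\sin\tfrac\theta2.$$
Finally, $\cos\varphi\ge1/\sqrt2$ and $\sin\frac\theta2=\sqrt{(1-c)/2}\ge1/\sqrt3$. ∎

A universal gate set prepares this state to trace distance $0.003$ with $O_p(1)$ gates. Let $\psi$ be the state so prepared. It wins with probability at least $0.785$ on each pair of questions.

Each half of $\psi$ will be teleported to one of two measurement sites, as in the garden-hose model [18]. The route is given by a *permutation program* of width $w$. This is a sequence of instructions, each of which reads one input bit and applies one of two permutations of $[w]$. The next lemma follows the Chinese remaindering idea of Sinha and Thathachar [19].

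**Lemma 3.** There is a permutation program of width $O(\log n)$ and length $n\,\mathrm{polylog}(n)$ that sends a fixed starting point to $e_{\mathrm{MAJ}(u)}$, where $e_0\ne e_1$ are fixed.

*Proof.* Take the first primes $q_1<\dots<q_\rho$ until their product $L$ exceeds $n$. Then $q_\rho=O(\log n)$ and $L=n^{O(1)}$.

By the Chinese remainder theorem, $|u|$ is congruent modulo $L$ to a weighted sum of the bits of the residues $|u|\bmod q_j$, with fixed weights below $L$. Majority is decided by testing whether this sum lies in one of $\mathrm{polylog}(n)$ fixed intervals. Iterated addition and comparison have logarithmic depth. So majority is computed from the residue bits by a fan-in-two circuit of depth $O(\log\log n)$.

Barrington's theorem [20] converts a circuit of depth $d'$ into a width-five program of length at most $4^{d'}$. The product of its permutations is the identity on rejected inputs and a fixed five-cycle on accepted ones. Here that length is $\mathrm{polylog}(n)$.

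Add a counter with $q_\rho$ values, initially zero. An instruction that reads a bit of $|u|\bmod q_j$ is simulated in three stages:

1. Add the $n$ input bits to the counter modulo $q_j$, leaving counter values $\ge q_j$ fixed.
2. Permute the five states according to the relevant bit of the counter.
3. Subtract the $n$ input bits again.

Every step permutes the $5q_\rho$ joint states. ∎

**Tiles.** A *tile* is a square with one qupit, called a *leg*, on each side. An *ordinary* tile is prepared in the state $|V\rangle\propto\sum_{v\in V}|v\rangle$ for a subspace $V\subseteq\mathbb F_p^4$, called its *type*. A *source* tile holds $\psi$ on its left and right legs and $|0\rangle$ on the other two.

An *array* is a rectangle of tiles in which every pair of facing legs is measured in the Bell basis
$$|\mu,\nu\rangle=p^{-1/2}\sum_j\omega^{\nu j}|j+\mu,j\rangle.$$
A Pauli operator on a leg translates the outcome $(\mu,\nu)$. Every translation can be produced from either of the two legs.

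Consider a circuit made of preparations of $|0\rangle$, $|+\rangle$ and $\psi$, powers of $\mathsf{SUM}$, and $\mathsf Z$- and $\mathsf X$-basis measurements. We *draw* it as an array by giving each operation its own tile and routing the wires through further tiles. Two wires share a routing tile only to cross. The tiles are prepared as follows:

- A preparation tile holds the prepared state.
- A wire segment is a Bell pair $\sum_j|j,j\rangle$.
- A gate tile holds the Choi state of the gate.
- A $\mathsf Z$ or $\mathsf X$ measurement is a leg in $|0\rangle$ or $|+\rangle$. Up to sign, its result is $\mu$ or $\nu$, respectively.
- Unused legs are in $|0\rangle$, and their outcomes are ignored.

All these tiles except the source are ordinary.

By gate teleportation [21], the array runs the circuit with known Pauli operators inserted on its wires. Their exponents are linear in the Bell outcomes, and they propagate linearly through $\mathsf{SUM}$ gates. This has two consequences.

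**(T1)** Each measurement has a corrected result that is an $\mathbb F_p$-linear form in the Bell outcomes. The corrected results are distributed as in the circuit, and the output state is correct up to a known Pauli operator.

**(T2)** Pauli errors on the legs of one tile amount to Pauli errors on at most two wires of the circuit.

**The game array.** Place a source tile in the middle. Its left leg enters the starting wire of the program of Lemma 3 on input $u$, and its right leg enters a copy on input $v$. The other wires start in $|0\rangle$. At each far end, wire $e_1$ is measured in the $\mathsf X$ basis and the other wires in the $\mathsf Z$ basis.

Any permutation of $w$ wires can be drawn in a fixed box of side $O(w)$, by giving each wire its own rows and columns. The array therefore has $T=n\,\mathrm{polylog}(n)$ tiles, and each tile type depends on at most one input bit.

Alice's answer is $\phi_\alpha$ applied to the corrected result on her wire $e_\alpha$. Bob's answer is defined in the same way. By (T1) and the choice of $\psi$, they win with probability at least $0.785$ on every $(u,v)$. Alice's corrected result involves only outcomes along her own wire, with coefficients that depend only on $u$.

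### 4.3 Encoded tiles and the relation

For qubits, Harley and Koenig [7] obtained planar constant-depth fault tolerance by unfolding a concatenated code. We give a self-contained construction of this kind over $\mathbb F_p$. It uses sparse errors as in [22], purification of ancillas by comparing copies as in [23], and teleportation-based correction and state injection as in [24].

**The code.** We use the qupit Shor code [25] of distance $13$ and length $r=169$, with the positions divided into $13$ groups of $13$. The state $|\bar j\rangle$ is the uniform superposition of the words that are constant on each group and whose $13$ group values sum to $j$.

Measure two code blocks in the Bell basis, position by position. Call the outcome $(\mu,\nu)\in\mathbb F_p^r\times\mathbb F_p^r$ *valid* if $\mu$ is constant on each group and $\nu$ has the same sum on each group. Its *value* $(\bar\mu,\bar\nu)$ consists of the sum of the group values of $\mu$ and the common group sum of $\nu$. Summing over codewords gives
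$$\langle\mu,\nu|\bar j,\bar j'\rangle=\begin{cases}C\,\langle\bar\mu,\bar\nu|j,j'\rangle&\text{if }(\mu,\nu)\text{ is valid},\\0&\text{otherwise},\end{cases}\tag{4}$$
for a constant $C>0$. If at most six positions of a valid outcome are altered, plurality votes recover its value. For $\mu$ we vote within each group, and for $\nu$ we vote among the group sums.

Concatenate the code $\ell$ times, and denote the encoding by a superscript $(\ell)$. Validity, value and the decoder $\mathrm{Dec}_\ell$ are defined level by level, and (4) continues to hold.

An error on a level-$0$ block is *$j$-sparse* if it is trivial. An error on a higher-level block is $j$-sparse if it is $j$-sparse on all but at most $j$ sub-blocks. Induction on $\ell$ gives three facts:

- The sum of two $3$-sparse errors is $6$-sparse.
- $\mathrm{Dec}_\ell$ recovers the value of a valid outcome after any $6$-sparse error.
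- The concatenated code corrects $3$-sparse Pauli errors, by decoding level by level.

**Lemma 4.** For every type $V$ there is an array of ordinary tiles with $r$ output legs on each side, and a map $\sigma\mapsto R(\sigma)$ from its outcomes to Pauli operators with $R(0)=I$, such that the following holds. Under any Pauli errors on the legs, and for every possible outcome $\sigma$, the output state is $R(\sigma)E|V^{(1)}\rangle$ for some Pauli operator $E$. If all errors lie on one tile, $E$ can be chosen to act on at most two outputs.

*Proof.* We have $|V^{(1)}\rangle=|W\rangle$ for a subspace $W\subseteq\mathbb F_p^{4r}$. A systematic generator matrix for $W$ gives a preparation of this state from $|0\rangle$, $|+\rangle$ and powers of $\mathsf{SUM}$. A positionwise $\mathsf{SUM}$ preserves $|W\rangle|W\rangle$. In an error $\mathsf X^e\mathsf Z^f$ on $|W\rangle$, only $e+W$ and $f+W^\perp$ matter.

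Prepare nine copies of $|W\rangle$, in three triples, and perform two rounds.

1. In each triple, apply $\mathsf{SUM}$ from copy 1 to copies 2 and 3, and measure those two in the $\mathsf Z$ basis. With incoming errors $\mathsf X^{e_j}\mathsf Z^{f_j}$, the results lie in $e_1+e_2+W$ and $e_1+e_3+W$. If both lie in the same coset $c+W$, record $\mathsf X^c$ as a known error on copy 1. Otherwise record nothing.
2. Number the three survivors 1, 2 and 3. Apply $\mathsf{SUM}$ from survivors 2 and 3 to survivor 1, and measure 2 and 3 in the $\mathsf X$ basis. The results lie in $f_2-f_1+W^\perp$ and $f_3-f_1+W^\perp$. If both lie in the same coset $c+W^\perp$, record $\mathsf Z^{-c}$ on survivor 1. Otherwise record nothing.

Coset representatives are fixed in advance, with $0$ representing the trivial coset. Draw this circuit with the nine preparations in disjoint boxes that no other wire enters. Let $R(\sigma)$ be the product of the teleportation byproducts and the recorded errors, propagated to the output.

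Pauli errors can be propagated to the end of the circuit. Just before the measurements, the state is then a Pauli operator applied to $|W\rangle^{\otimes9}$. This proves the first claim.

Suppose the erroneous tile lies in a box. Then only one copy is affected. If it is the first of its triple, both measured cosets equal its $\mathsf X$ error, which is recorded. Otherwise one measured coset is trivial, so no nontrivial error is recorded. After round 1, no survivor has an unrecorded $\mathsf X$ error, and at most one has a $\mathsf Z$ error. Round 2 deals with that error in the same way, so we may take $E=I$.

Suppose instead that the tile lies outside the boxes. By (T2), the errors occupy a set $J$ of at most two of the $4r$ positions. All later gates act positionwise, so the errors stay in $J$. Each measured coset then has a representative supported on $J$. Up to stabilizers of $|W\rangle$, the recorded errors are supported on $J$ too, and hence so is $E$. ∎

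For the source we use a different array. It contains one source tile, followed by a drawing of an encoding circuit on each leg. Without errors, it outputs the encoded source state up to a known Pauli operator, by (T1).

There are finitely many of these arrays. We can therefore draw all of them in an $M\times M$ square, with $M=O_p(1)$ and with the outputs at the same $r$ positions on every side.

**Recursion.** A level-$0$ tile is a tile. A level-$(\ell+1)$ tile is the corresponding $M\times M$ array with every tile replaced by its level-$\ell$ version. Each side of a level-$\ell$ tile thus carries one level-$\ell$ code block, together with unused legs.

Suppose some level-$0$ tiles are marked *bad*. A higher-level ordinary tile is bad if at least two of its subtiles are bad. A higher-level source tile is bad if at least one is. All other tiles are *good*.

**Lemma 5.** Place arbitrary Pauli errors on the legs of the bad level-$0$ tiles. Consider a level-$\ell$ tile that is ordinary or is a good source, and let $|\chi\rangle$ be its unencoded state. For every possible string $\sigma$ of outcomes inside the tile, its four blocks are in the state
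$$R_\ell(\sigma)\,E\,|\chi^{(\ell)}\rangle,$$
unentangled with the unused legs. The Pauli operator $R_\ell(\sigma)$ is efficiently computable from $\sigma$ and the tile's type, and $R_\ell(0)=I$. The operator $E$ is a Pauli operator. If the tile is good, $E$ is $3$-sparse on each block.

*Proof.* The case $\ell=0$ is immediate. Assume the claim for the level-$\ell$ subtiles of a level-$(\ell+1)$ tile, and consider the outcome string on a pair of facing blocks.

Subtract from this string the translation caused by the two operators $R_\ell$, and apply $\mathrm{Dec}_\ell$. Call the result the *decoded outcome*. If we also subtract the translation caused by the two operators $E$, the string is valid by (4). Call its value the *true outcome*. When both subtiles are good, the second translation is $6$-sparse, so the two outcomes agree.

By (4), the outer blocks hold the level-$\ell$ encoding of what the unencoded array outputs on the true outcomes. They also carry the restrictions of the operators $R_\ell E$ of the boundary subtiles.

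A difference between a true and a decoded outcome is equivalent to a Pauli error on the corresponding leg of a bad subtile. For an ordinary tile, Lemma 4 therefore shows that the unencoded output is $R'E'|\chi^{(1)}\rangle$, where $R'$ is computed from the decoded outcomes. For a good source there is no difference, and the same holds with $E'=I$.

Let $R_{\ell+1}$ be the product of the logical version of $R'$ and the boundary operators $R_\ell$. Define the new error from $E'$ and the boundary errors in the same way. If the tile is good, $E'$ touches at most two sub-blocks, and the bad subtile, if any, touches at most one sub-block on each side. All other sub-blocks have $3$-sparse errors. The new error is therefore $3$-sparse. ∎

**The relation.** Let $\ell$ be the least integer with $2^\ell\ge1+\log T$, so that $M^{2\ell}=\mathrm{polylog}(n)$. Take $m$ disjoint game arrays, one for each $(u_i,v_i)$, and replace each tile by its level-$\ell$ version.

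An output $y$ lists a Bell outcome for every pair of facing physical legs. Elements of $\mathbb F_p$ are written in binary and read modulo $p$. From any $y$, compute the decoded outcome between each pair of adjacent level-$\ell$ tiles, as in Lemma 5. From these, compute the answers $a_i,b_i$ as in Section 4.2. We define
$$(x,y)\in\mathcal H_{p,n,m}\iff\text{at least }0.77m\text{ games are won}.$$
This test runs in polynomial time, and $y$ has $O(mTM^{2\ell})=N\,\mathrm{polylog}(n)$ bits. Making the decoder part of the relation follows [4].

### 4.4 Proof of Theorem 2(a): the noisy circuit

Give each level-$0$ tile a constant-size patch of the grid. The circuit prepares all tiles in parallel and then performs all Bell measurements in parallel. There are finitely many tile types, and each patch depends on at most one input bit, so the depth is $O_p(1)$.

On qupits, everything except $\psi$ is implemented exactly with $\mathsf F$ and $\mathsf{SUM}$. On qubits, we store each qupit in $\lceil\log p\rceil$ qubits. The finitely many unitaries needed then decompose exactly into one- and two-qubit gates, which form the gate set.

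**Reduction to errors on legs.** Mark a level-$0$ tile bad if there is a fault in its preparation, in the preparation of a neighbour, or in the measurement of one of its legs.

Suppose a Bell measurement is faulty or receives a leg from a faulty preparation. We may run it as it actually occurs, prepare the Bell state that it reports, and then measure that state ideally. Both tiles involved are bad. This also accounts for qubit states that leave the embedded qupit space.

Once the faults are fixed, each game is therefore equivalent to ideal preparations, then a channel on the legs of bad tiles, then ideal Bell measurements. Distinct games are then independent, because no operation connects them.

**Good games behave ideally.** Call a game good if all its level-$\ell$ tiles are good. In a good game, fix a Kraus operator of the channel, all outcomes $\sigma$ inside level-$\ell$ tiles, and the outcomes on unused legs. Discarded legs may be treated as measured.

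Expand the Kraus operator in Pauli operators and apply Lemma 5 to each term. The unnormalized state of the blocks is
$$R\,G\,|\Psi^{(\ell)}\rangle.$$
Here $\Psi$ is the product of the tile states of the noiseless game array, and $R$ is determined by $\sigma$ and the input. The operator $G$ is a linear combination of Pauli operators that are $3$-sparse on every block.

Let $\Pi_o$ project onto the remaining Bell outcomes that decode to a list $o$. Let $\pi_o$ project onto the outcomes $o$ in the unencoded array. By (4), an encoded Bell state is a superposition of valid outcomes with the corresponding value. Since $6$-sparse errors do not change the decoded value,
$$\Pi_o\,R\,G\,|\Psi^{(\ell)}\rangle=R\,G\,|(\pi_o\Psi)^{(\ell)}\rangle.$$
The code corrects every term of $G$. By the Knill–Laflamme conditions [26], the squared norm of the right side is $\|\pi_o\Psi\|^2$ times a factor independent of $o$. The decoded outcomes thus have exactly the noiseless distribution, and a good game is won with probability at least $0.785$.

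**Few games are bad.** Whether a level-$0$ tile is bad depends on at most $C'=O_p(1)$ locations. These sets of locations are disjoint for tiles whose coordinates agree modulo $3$. Any $j$ given level-$0$ tiles are therefore all bad with probability at most $\varepsilon_0^j$, where $\varepsilon_0=(C'\varepsilon)^{1/9}$. Put $\eta=M^4\varepsilon_0$, and choose $\varepsilon_p$ so that $\eta\le1/(800e^2)$.

A *witness* for a level-$0$ tile is the tile itself. A witness for a higher-level ordinary tile is a union of witnesses for two distinct subtiles. Every bad ordinary tile has a witness consisting of bad level-$0$ tiles.

Give a set of $j$ level-$0$ tiles the weight $\varepsilon_0^j$. The total weight $w_i$ of the witnesses for an ordinary level-$i$ tile satisfies $w_0=\varepsilon_0$ and $w_{i+1}\le M^4w_i^2$. Hence $M^4w_i\le\eta^{2^i}$.

If a game is bad, then one of the following is bad:

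- its level-$0$ source;
- one of the at most $M^2$ ordinary subtiles of its level-$(i+1)$ source, for some $i<\ell$;
- one of its at most $T$ ordinary level-$\ell$ tiles.

The corresponding witnesses have total weight at most
$$\eta+\sum_{i\ge0}\eta^{2^i}+T\eta^{2^\ell}\le4\eta.$$
Witnesses in different games are disjoint, so any $j$ given games are all bad with probability at most $(4\eta)^j$. For $j=\lceil m/200\rceil$, the probability that at least $j$ games are bad is at most
$$\binom mj(4\eta)^j\le(800e\eta)^j\le e^{-m/200}.$$

Now fix faults that leave fewer than $m/200$ games bad. The games are independent, and the expected number of wins is at least $0.995\cdot0.785\,m>0.78m$. By Hoeffding's inequality, fewer than $0.77m$ games are won with probability at most $e^{-m/5000}$. Adding the two failure probabilities proves (a). ∎

### 4.5 Proof of Theorem 2(b) and (c): classical circuits

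**The answers have low degree in the output.** Fix $u_i$. This fixes the tile types on Alice's side of game $i$ and the coefficients of her linear form.

Each decoded outcome on her wire depends only on the outcomes inside two level-$\ell$ tiles and on their common side. It is thus a function of $\mathrm{polylog}(n)$ bits of $y$, and its components have degree $\mathrm{polylog}(n)$ over $\mathbb F_p$. Taking a linear form does not increase the degree. Applying $\phi_{\alpha_i}$ multiplies it by at most $p-1$.

So, for each fixed $u_i$, the answer $a_i$ is a polynomial in the bits of $y$ alone, of degree at most $\Delta=\mathrm{polylog}(n)$. The same holds for $b_i$ with $v_i$ fixed.

**Approximating the circuit.** We use the following result of Grewal and Kumar [10]. For every prime $p$, every bias-$k$ gate and every $\xi>0$, there is a distribution over $\mathbb F_p$-polynomials of degree $O(k+\log(1/\xi))$ that agrees with the gate on each input with probability at least $1-\xi$.

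First let $t=0$. Fix the circuit's random bits so as to maximize its success probability, and call that probability $P$. Replace each biased gate by a random polynomial with $\xi=1/(2s)$. Negations and $\mathsf{MOD}_p$ gates have exact polynomials of degrees $1$ and $p-1$.

Composing these polynomials gives a polynomial of degree at most $D_0=(O_p(k+\log2s))^d$ for each output bit. On each input, with probability at least $1/2$, every gate polynomial is correct on the true input to its gate. In that event all output bits are correct. Some fixed choice of polynomials therefore produces a valid output on at least a $P/2$ fraction of inputs.

Substitute these polynomials for $y$ in $a_i$ and $b_i$. The resulting functions satisfy the hypotheses of Theorem 1 with $D=\Delta D_0$. For $c_p$ large enough, (1) gives $D\le\sqrt n/200$. Every set $I$ of games is thus won with probability at most $0.76^{|I|}$.

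**From products to thresholds.** We use the standard moment argument of [27]. Let $K$ be the number of games won. For $\zeta\ge0$,
$$\mathbb E\,e^{\zeta K}=\sum_{I\subseteq[m]}(e^\zeta-1)^{|I|}\Pr[\text{all games in }I\text{ are won}]\le\big(1+0.76(e^\zeta-1)\big)^m\le e^{0.76\zeta m+\zeta^2m/8}.$$
The last step is Hoeffding's lemma. Markov's inequality with $\zeta=0.04$ gives $\Pr[K\ge0.77m]\le e^{-m/5000}$. Hence $P\le2e^{-m/5000}$.

For general $t$, fix the random bits and replace the arbitrary gates by constants in all $2^t$ ways. On every input, one of the resulting $(k,p)$-circuits has the same output as the original circuit. A union bound gives success probability at most $2^{t+1}e^{-m/5000}$. This proves (b).

**The matching upper bound.** If all outcomes in a game are zero, then every $R_\ell$ is the identity and every decoded outcome is zero. Both answers are then $0$, which wins unless $\alpha_i=\beta_i=1$.

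In that remaining case, change only the outcomes on the block entering Alice's $\mathsf X$-measurement tile, setting them to a fixed valid string of value $(0,1)$. These outcomes lie inside no level-$\ell$ tile, so no other decoded outcome changes. Alice's corrected result becomes nonzero. Thus $a_i=1$ and $b_i=0$, which wins.

Every output bit of this strategy is either $0$ or $\mathrm{MAJ}(u_i)\wedge\mathrm{MAJ}(v_i)$ for some $i$. This proves (c). ∎
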